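\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\labelenumi}{\roman{enumi})}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\oeta}{{\overline{\eta}}}
\newcommand{\ov}{{\overline{v}}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}

\title{Nearby cycles at the boundary of\\ Shimura varieties of PEL type}
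\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
 For an open Shimura variety of PEL type, Imai and Mieda proved that the canonical map
 from the nearby cycle cohomology to the compactly supported cohomology has no
 supercuspidal representation of $G(\Q_p)$ in its kernel or cokernel. Lan and Stroh
 later showed that the map is bijective, using integral toroidal compactifications of
 every level at $p$. We give a short proof of the bijectivity which needs only the
 compactification of hyperspecial level. Near a boundary point, the torsion of the
 universal abelian scheme extends along a whole copy of $\Gm$, and a Kummer covering
 then reduces the problem to the smooth base change theorem.
\end{abstract}

\section{Introduction}

Consider a Shimura variety of PEL type, with group $G$ and reflex field $E$, and let $v$
be a place of $E$ above a prime $p$ at which the PEL datum is unramified. At hyperspecial
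level the variety has a smooth model $\Sh$ over the ring of integers of $E_v$. Level-$p^m$
structures define finite \'etale coverings $p_m\colon \Sh_{m,\eta}\to\Sh_\eta$ of the
generic fiber. The Galois action at $v$ on the cohomology of an automorphic $\ell$-adic
sheaf $\cL_\xi$ on $\Sh_{m,\eta}$, where $\ell\neq p$, is usually studied through the nearby
cycle complex $R\psi(p_{m*}\cL_\xi)$ on the special fiber. When $\Sh$ is proper, this is
justified by the proper base change theorem. In general one has to control the contribution
of the boundary.

The main theorem of Imai and Mieda \cite[Theorems 1.1 and 4.2]{IM} says that, in the limit
over $m$, this contribution has no supercuspidal subquotient as a representation of
$G(\Q_p)$. The aim of this paper is to give a simple proof of their theorem, in the following
stronger form.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
 For all $i$ and $m$, the canonical map
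 \[
  H^i_c\bigl(\Sh_{\ov},R\psi(p_{m*}\cL_\xi)\bigr)\longrightarrow H^i_c(\Sh_{m,\oeta},\cL_\xi)
 \]
 is an isomorphism. In particular, the map obtained in the limit over the level has no
 supercuspidal subquotient in its kernel or cokernel.
\end{thm}

This stronger statement is due to Lan and Stroh \cite{LS1}; our contribution is the proof.
Let us recall the earlier arguments. Imai and Mieda stratify the locus of bad reduction in
the associated adic space, follow the Hecke action on the strata, and show that their
cohomology is parabolically induced. They also use the minimal compactification.
Their method is extended to Shimura varieties of preabelian type in \cite{IM2}.
Lan and Stroh generalize an argument of Stroh for Siegel varieties of parahoric level
\cite[\S 4]{St2}. They take an integral toroidal compactification \emph{of the given level
at $p$}, use that it is \'etale locally the product of a torus embedding and a scheme which
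carries all the bad reduction, and apply the K\"unneth formula for nearby cycles.
The sequel \cite{LS2} improves the argument and keeps this geometric input. The construction
of these compactifications and the determination of their local structure are the subject
of the long papers \cite{Lan16}, \cite{Lan17}, \cite{MP}, which start from the hyperspecial
theory of \cite{FC}, \cite{Lan}. In return, Lan and Stroh also cover ramified data and
varieties of Hodge type, which we do not consider.

We show that no compactification with level at $p$ is needed. We stay on the hyperspecial
compactification and regard the level structure as part of the coefficient sheaf. The idea
is visible for the modular curve. The Tate curve exists only over a ring of formal series in
$q$, but its $N$-torsion, generated by $\zeta_N$ and $q^{1/N}$, makes sense on the whole of
$\Gm$. In general, the $N$-torsion near a boundary point is that of a $1$-motive, and this
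$1$-motive is defined on a scheme of the form $W^\circ\times\Gm$. Now \emph{every} finite
local system on $W^\circ\times\Gm$ over an algebraically closed field of characteristic $0$
comes from $W^\circ$ after a Kummer covering. Thus the product structure is supplied by the
fundamental group, and we never have to describe how a level structure at $p$ degenerates.
The proof uses neither rigid geometry, nor representation theory, nor the K\"unneth formula
for nearby cycles.

Apart from general theorems on \'etale cohomology, we quote two results: Lan's description
of the hyperspecial compactification, which is the compactification used in \cite{IM}, and
the description of torsion points in Mumford's construction. They are stated as
Theorems \ref{thm:Lan} and \ref{thm:Mumford}. From \cite{IM} we take only definitions.
The replacement of a degenerating abelian scheme by a $1$-motive with the same torsion is a
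known device; Stroh used it to construct compactifications \cite[\S 2.3]{St1}.
Proposition \ref{prop:line} is a variant of the familiar contraction principle for sheaves
which are monodromic in the sense of Verdier \cite{Ver}.

The paper is organized as follows. Section 2 proves a vanishing result for nearby cycles
along the zero section of an affine line. Section 3 shows that the boundary of a Shimura
variety has the local form required by this result. Section 4 deduces
Theorem \ref{thm:intro} and its analogue for torsion coefficients.

\bigbreak

\noindent{\bfseries Notation}\quad
We fix distinct primes $p$ and $\ell$. Let $\cO$ be the ring of integers of the maximal
unramified extension of $E_v$ in $\overline{E}_v$. It is an excellent strictly henselian
discrete valuation ring. We write $\ov$ for its closed point and put
$\oeta=\Spec\overline{E}_v$. Unless other coefficients are specified, a sheaf is an \'etale
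sheaf of $\Z/\ell^n\Z$-modules for some $n$. A \emph{local system} is a locally constant
sheaf with finite stalks.

\section{Nearby cycles and the affine line}

\subsection{Notation for nearby cycles}

Let $W$ be a scheme of finite type over $\cO$ and $u\colon W_\oeta\to W$ the projection.
For a sheaf $\cF$ on $W_\oeta$, put $R\psi\cF=(Ru_*\cF)\vert_{W_\ov}$. The functor $R\psi$
commutes with proper push-forward and with smooth pull-back
\cite[Expos\'e XIII, 2.1.7]{SGA7}. We need two further standard facts.

\begin{lem}\label{lem:completion}
 For a closed point $w$ of $W_\ov$, we have
 \[
  (R\psi\cF)_w\cong
  R\Gamma\bigl(\Spec(\widehat{\cO}_{W,w}\otimes_{\cO}\overline{E}_v),\cF\bigr).
 \]
\end{lem}

\begin{proof}
 We may assume that $W$ is affine. Since $W$ is excellent, the morphism
 $\Spec\widehat{\cO}_{W,w}\to W$ is regular. By Popescu's theorem \cite[Tag 07GC]{Stacks},
 it is a cofiltered limit of smooth affine $W$-schemes. By the smooth base change theorem and
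 passage to the limit, the formation of $Ru_*\cF$ commutes with pull-back along this
 morphism. Take the stalk at the closed point, noting that $\widehat{\cO}_{W,w}$ is strictly
 henselian.
\end{proof}

\begin{lem}\label{lem:torsor}
 Let $w$ be a closed point of $W_\ov$, $j\colon U\hookrightarrow W_\oeta$ an open immersion,
 $\tau\colon T\to U$ a torsor under a finite group $\Gamma$, and $\cF$ a sheaf on $U$.
 If $(R\psi j_!\tau_*\tau^*\cF)_w=0$, then $(R\psi j_!\cF)_w=0$.
\end{lem}

\begin{proof}
 Let $\cF\to\mathcal{C}^0\to\mathcal{C}^1\to\cdots$ be the \v{C}ech resolution for the
 \'etale covering $\tau$. The $(a+1)$-fold fiber product of $T$ over $U$ is
 $T\times\Gamma^a$, so $\mathcal{C}^a$ is a finite direct sum of copies of
 $\tau_*\tau^*\cF$. Hence all terms of the first quadrant spectral sequence
 $E_1^{a,b}=(R^b\psi j_!\mathcal{C}^a)_w\Rightarrow(R^{a+b}\psi j_!\cF)_w$ vanish.
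\end{proof}

\subsection{Vanishing along the zero section}

\begin{prop}\label{prop:line}
 Let $W$ be a smooth $\cO$-scheme of finite type, $W^\circ$ an open subscheme, and
 $j\colon W^\circ\times\Gm\hookrightarrow W\times\A^1$ the inclusion. For every local system
 $\cF$ on $(W^\circ\times\Gm)_\oeta$ and every closed point $w$ of $W_\ov$, we have
 $(R\psi j_!\cF)_{(w,0)}=0$.
\end{prop}

\begin{proof}
 Let $\pr\colon W\times\A^1\to W$ be the projection and $z$ its zero section.

 Suppose first that $\cF$ is the pull-back of a local system on $W^\circ_\oeta$. Let $\cH$ be
 the extension by zero of the latter to $W_\oeta$. We have an exact sequence
 \[
  0\longrightarrow j_!\cF\longrightarrow \pr^*\cH\longrightarrow z_*\cH\longrightarrow 0,
 \]
 so we must show that $z^*\colon (R\psi\,\pr^*\cH)_{(w,0)}\to(R\psi\cH)_w$ is an isomorphism.
 This map is a left inverse of $\pr^*\colon (R\psi\cH)_w\to(R\psi\,\pr^*\cH)_{(w,0)}$, which
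 is an isomorphism because $\pr$ is smooth.

 Now let $\cF$ be arbitrary. As $\overline{E}_v$ is algebraically closed of characteristic
 $0$, we have $\pi_1(D\times\Gm)=\pi_1(D)\times\widehat{\Z}$ for each of the finitely many
 connected components $D$ of $W^\circ_\oeta$ \cite[Expos\'e XIII, Proposition 4.6]{SGA1}.
 Choose $e\ge 1$ such that $e\widehat{\Z}$ acts trivially on the stalk of $\cF$ for every $D$,
 and consider the finite morphism
 \[
  \kappa\colon W\times\A^1\longrightarrow W\times\A^1,\qquad (y,t)\longmapsto(y,t^e).
 \]
 Then $\kappa^*\cF$ is the pull-back of a local system on $W^\circ_\oeta$. The inverse image of
 $W^\circ\times\Gm$ under $\kappa$ is $W^\circ\times\Gm$, and the only point above $(w,0)$ is
 $(w,0)$. Since $R\psi$ commutes with $\kappa_*$, the first case gives
 \[
  (R\psi j_!\kappa_*\kappa^*\cF)_{(w,0)}
  =(\kappa_*R\psi j_!\kappa^*\cF)_{(w,0)}
  =(R\psi j_!\kappa^*\cF)_{(w,0)}=0.
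 \]
 Over $(W^\circ\times\Gm)_\oeta$, the morphism $\kappa$ is a torsor under
 $\mu_e(\overline{E}_v)$. Lemma \ref{lem:torsor} finishes the proof.
\end{proof}

Note that $e$ is allowed to be divisible by $p$ and by $\ell$. On the special fiber we used
only that $\kappa$ is finite, and Lemma \ref{lem:torsor} puts no condition on the order of
$\Gamma$.

\section{Shimura varieties of PEL type}

\subsection{Notation for Shimura varieties}

Our assumptions are exactly those of \cite[\S 3.1]{IM}. We fix an integral PEL datum
$(B,\cO_B,*,V,L,\langle\ ,\ \rangle,h)$ which is unramified at $p$, with $p\neq 2$ in type (D),
and such that $L$ is stable under a maximal order of $B$ containing $\cO_B$
\cite[Condition 1.4.3.10]{Lan}. Let $G$ be the group of $\cO_B$-linear similitudes of $L$,
$E$ the reflex field, and $v$ a place of $E$ above $p$.

Fix a neat compact open subgroup $K^p\subset G(\widehat{\Z}^p)$. Let $\Sh$ be the smooth
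quasi-projective $\cO_{E,(p)}$-scheme which classifies abelian schemes with PEL structure of
this type and level $K^p$. Let $\cA$ be the universal abelian scheme and $d$ its relative
dimension. Put $\Sh_\eta=\Sh\otimes E_v$, and let $p_m\colon\Sh_{m,\eta}\to\Sh_\eta$ be the
finite \'etale scheme of principal level-$p^m$ structures on $\cA$.

For an integer $N\ge 1$, which may be divisible by $p$, we denote by
\[
 \tau_N\colon T_N\longrightarrow\Sh_\oeta
\]
the $\GL_{2d}(\Z/N\Z)$-torsor of all bases of $\cA[N]$. No compatibility with the PEL
structure is imposed on these bases.

\subsection{The compactification of hyperspecial level}

By a $1$-motive over a base $S$ we mean a homomorphism $M=[\iota\colon Y\to\cG^\natural]$,
where $Y$ is a free abelian group of finite rank and $\cG^\natural$ is an extension of an
abelian scheme over $S$ by a torus. Its $N$-torsion is
\[
 M[N]=\{(y,a)\in Y\times\cG^\natural\mid\iota(y)=Na\}\big/\{(Ny,\iota(y))\mid y\in Y\}.
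\]
This is an extension of $Y/NY$ by $\cG^\natural[N]$. Where $N$ is invertible, it is therefore
finite \'etale, and locally free as a $\Z/N\Z$-module.

\begin{thm}[Faltings--Chai, Lan]\label{thm:Lan}
 There is a proper $\cO_{E,(p)}$-scheme $\Sh^\tor$ which contains $\Sh$ as an open subscheme
 and over which $\cA$ extends to a semi-abelian scheme, again denoted by $\cA$. The complement
 of $\Sh$ is a union of locally closed strata. To each such stratum $Z$ are attached a smooth
 algebraic space $C$ over $\cO_{E,(p)}$, a torsor $\Xi\to C$ under a split torus, and the
 affine torus embedding $\Xi\subset\Xi(\sigma)$ over $C$ defined by a non-zero smooth cone
 $\sigma$, with the following properties.
 \begin{enumerate}
  \item The completion of $\Sh^\tor$ along $Z$ is isomorphic to the completion $\mathfrak{X}$
        of $\Xi(\sigma)$ along its closed stratum $\Xi_\sigma$.
  \item The space $\Xi$ carries tautological degeneration data. They include a $1$-motive
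        $M=[\iota\colon Y\to\cG^\natural]$ over $\Xi$, with $\cG^\natural$ defined over $C$.
  \item Let $\Spf R\to\mathfrak{X}$ be \'etale, with $R$ a domain. The induced morphisms
        $f\colon\Spec R\to\Sh^\tor$ and $g\colon\Spec R\to\Xi(\sigma)$ satisfy
        $f^{-1}(\Sh)=g^{-1}(\Xi)$, and $f^*\cA$ is obtained by Mumford's construction from
        the pull-back under $g$ of the tautological degeneration data.
 \end{enumerate}
\end{thm}

This is \cite[Theorem 6.4.1.1 (1), (2), (5)]{Lan}; the Siegel case is in
\cite[Chapter IV]{FC}. The tautological data and the Mumford family are defined in
\cite[\S\S 6.2.4--6.2.5]{Lan}. The finite groups by which Lan divides $\mathfrak{X}$ act
trivially because $K^p$ is neat \cite[\S 6.2.5]{Lan}. We choose the cone decomposition smooth
and projective, so that $\Sh^\tor$ is a scheme \cite[Theorem 7.3.3.4]{Lan}.

The second result is a general property of Mumford's construction, which extends the
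description of the torsion points of the Tate curve. See
\cite[Chapter III, Theorem 5.9 and Corollary 7.3]{FC} or \cite[Theorem 4.5.3.10]{Lan}.

\begin{thm}[Mumford, Faltings--Chai]\label{thm:Mumford}
 Let $R$ be as in Theorem \ref{thm:Lan} iii), with fraction field $F$. Let $\cG$ be the
 semi-abelian scheme over $R$ obtained by Mumford's construction from degeneration data whose
 underlying $1$-motive over $F$ is $M_F$. Then $\cG_F[N]\cong M_F[N]$ as group schemes over
 $F$, for every $N\ge 1$.
\end{thm}

\subsection{Torsion points near the boundary}

Let $j\colon X\hookrightarrow\overline{X}$ be the base change of
$\Sh\hookrightarrow\Sh^\tor$ to $\cO$. Thus $X_\oeta=\Sh_\oeta$ and $X_\ov=\Sh_\ov$.

\begin{prop}\label{prop:model}
 Let $x$ be a closed point of $\overline{X}_\ov\setminus X_\ov$ and let $N\ge 1$. There exist
 $W^\circ\subset W$ and $w$ as in Proposition \ref{prop:line}, a finite \'etale morphism
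 $\tau'\colon T'\to(W^\circ\times\Gm)_\oeta$, and an $\cO$-isomorphism
 \[
  \Spec\widehat{\cO}_{\overline{X},x}\cong\Spec\widehat{\cO}_{W\times\A^1,(w,0)}
 \]
 under which the inverse images of $X$ and $W^\circ\times\Gm$ coincide, and the pull-backs of
 $T_N$ and $T'$ are isomorphic.
\end{prop}

\begin{proof}
 Regard $x$ as a geometric point of a boundary stratum $Z$, and hence of $\Xi_\sigma$, by
 Theorem \ref{thm:Lan} i). Choose a connected affine \'etale neighborhood $C'$ of its image in
 $C$ over which the torsor $\Xi$ is trivial. Since $\sigma$ is smooth and non-zero, there are
 integers $a\ge 0$ and $b\ge 1$ such that
 \[
  \Xi_{C'}=C'\times\Gm^a\times\Gm^b\ \subset\ \Xi(\sigma)_{C'}=C'\times\Gm^a\times\A^b,
 \]
 the closed stratum being $C'\times\Gm^a\times\{0\}$. Write $C'\times\Gm^a=\Spec R_0$ and put
 $R=R_0[[t_1,\ldots,t_b]]$. Then $R$ is a regular domain, $\Spf R$ is \'etale over
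 $\mathfrak{X}$, and $x$ lifts to a geometric point of $\Spf R$. By Theorem \ref{thm:Lan} i),
 the morphisms
 \[
  \Sh^\tor\xleftarrow{\ f\ }\Spec R\xrightarrow{\ g\ }\Xi(\sigma)_{C'}
 \]
 induce isomorphisms on the completed strict local rings at this point. By
 Theorem \ref{thm:Lan} iii), we have $f^{-1}(\Sh)=g^{-1}(\Xi_{C'})$.

 The generic fiber of this open subscheme is $U=\Spec R[1/(pt_1\cdots t_b)]$, a connected
 normal $\Q$-scheme. The group schemes $f^*\cA[N]$ and $g^*M[N]$ are finite \'etale over $U$.
 They are isomorphic at the generic point of $U$ by Theorem \ref{thm:Lan} iii) and
 Theorem \ref{thm:Mumford}. As $U$ is normal, they are isomorphic over $U$.

 Now let $W^\circ\subset W$ be the base change to $\cO$ of
 \[
  C'\times\Gm^a\times\Gm^{b-1}\subset C'\times\Gm^a\times\A^{b-1}.
 \]
 Then $W^\circ\times\Gm\subset W\times\A^1$ is the base change of
 $\Xi_{C'}\subset\Xi(\sigma)_{C'}$, and our geometric point has the form $(w,0)$. The
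 $1$-motive $M$ is defined on the whole of $W^\circ\times\Gm$. We take for $T'$ the scheme of
 bases of $M[N]$ over $(W^\circ\times\Gm)_\oeta$.
\end{proof}

\section{Cohomology of Shimura varieties}

\subsection{The comparison map}

For a sheaf $\cF$ on $X_\oeta$, the restriction of $R\psi j_!\cF$ to $X_\ov$ is $R\psi\cF$.
By adjunction we get a morphism $j_!R\psi\cF\to R\psi j_!\cF$. The canonical map of
\cite[Expos\'e XIII, (2.1.7.3)]{SGA7} is the composite
\begin{equation}\label{eq:can}
 \begin{aligned}
  H^i_c(X_\ov,R\psi\cF)=H^i(\overline{X}_\ov,j_!R\psi\cF)
  &\longrightarrow H^i(\overline{X}_\ov,R\psi j_!\cF)\\
  &\ \cong\ H^i(\overline{X}_\oeta,j_!\cF)=H^i_c(X_\oeta,\cF),
 \end{aligned}
\end{equation}
where the isomorphism comes from the properness of $\overline{X}$.

Let $\xi$ be a finite-dimensional algebraic representation of $G$ over $\overline{\Q}_\ell$.
Choose a $G(\Z_\ell)$-stable lattice $\Lambda$ in $\xi$ over the ring of integers of a finite
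extension of $\Q_\ell$. The tower of prime-to-$p$ level structures and the action of $K^p$ on
$\Lambda/\ell^n\Lambda$ through $G(\Z_\ell)$ define a local system $\cL_n$ on $\Sh_\eta$. The
automorphic sheaf on $\Sh_{m,\eta}$ is $\cL_\xi=(p_m^*\cL_n)_n\otimes\overline{\Q}_\ell$.
Apply \eqref{eq:can} to $\cF=p_{m*}p_m^*\cL_n$, take the projective limit over $n$, and extend
scalars to $\overline{\Q}_\ell$. This gives
\[
 c_m\colon H^i_c\bigl(\Sh_\ov,R\psi(p_{m*}\cL_\xi)\bigr)\longrightarrow
 H^i_c(\Sh_{m,\oeta},\cL_\xi).
\]
The map studied by Imai and Mieda is the inductive limit over $m$, written
\[
 c_\infty\colon H^i_c(\Sh_{\infty,K^p,\ov},R\psi\cL_\xi)\longrightarrow
 H^i_c(\Sh_{\infty,K^p,\oeta},\cL_\xi).
\]

It is $G(\Q_p)\times\Gal(\overline{E}_v/E_v)$-equivariant for formal reasons. Indeed, the
canonical map is defined for every separated $\cO$-scheme of finite type. It is natural in the
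sheaf and compatible with proper push-forward, so it commutes with pull-back along proper
morphisms. The action of $G(\Q_p)$ is generated by operators $(h_1^*)^{-1}h_2^*$, where
$h_1$ and $h_2$ are proper morphisms between integral models proper over $\Sh$, and $h_1$ is
an isomorphism on generic fibers (see \cite[\S 6]{Man} and \cite[\S 4.1]{IM} for this
definition). The Hecke operators away from $p$ are pull-backs along finite \'etale morphisms,
and Galois equivariance holds by transport of structure. None of these actions is used in the
proof of bijectivity.

\begin{thm}\label{thm:main}
 For all $i$, $m$, $\xi$ and $K^p$, the map $c_m$ is an isomorphism. Hence $c_\infty$ and its
 inductive limit over $K^p$ are isomorphisms. In particular, their kernels and cokernels have
 no supercuspidal subquotient as representations of $G(\Q_p)$, and for every irreducible
 admissible representation $\pi$ of $G(\Q_p)$ the $\pi$-isotypic parts satisfy
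 \[
  H^i_c(\Sh_{\infty,K^p,\ov},R\psi\cL_\xi)[\pi]\cong H^i_c(\Sh_{\infty,K^p,\oeta},\cL_\xi)[\pi]
 \]
 as representations of $\Gal(\overline{E}_v/E_v)$.
\end{thm}

\subsection{Proof of the main theorem}

We say that a local system $\cF$ on $X_\oeta$ has \emph{level $N$} if, for every geometric
point $y$ of $X_\oeta$, each element of $\pi_1(X_\oeta,y)$ which acts trivially on $\cA_y[N]$
also acts trivially on $\cF_y$. Equivalently, $\tau_N^*\cF$ is constant on each connected
component of $T_N$.

\begin{prop}\label{prop:boundary}
 If $\cF$ has level $N$ for some $N\ge 1$, then $j_!R\psi\cF\to R\psi j_!\cF$ is an
 isomorphism. Consequently, \eqref{eq:can} is an isomorphism.
\end{prop}

\begin{proof}
 The morphism is an isomorphism over $X_\ov$. It therefore suffices to show that
 $(R\psi j_!\cF)_x=0$ for every closed point $x$ of $\overline{X}_\ov\setminus X_\ov$. By
 Lemma \ref{lem:torsor}, we may replace $\cF$ by $\tau_{N*}\tau_N^*\cF$. The sheaf
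 $\tau_N^*\cF$ is constant on each of the finitely many components of $T_N$, so it is a direct
 summand of the constant sheaf attached to a finite $\Z/\ell^n\Z$-module $Q$. Thus we may
 assume that $\cF=\tau_{N*}Q$.

 Take $W^\circ\subset W$, $w$ and $\tau'$ as in Proposition \ref{prop:model}, and let
 $j'\colon W^\circ\times\Gm\hookrightarrow W\times\A^1$ be the inclusion. Extension by zero and
 finite push-forward commute with base change. Hence $j_!\tau_{N*}Q$ and $j'_!\tau'_*Q$ have
 isomorphic pull-backs to the spectrum of
 \[
  \widehat{\cO}_{\overline{X},x}\otimes_\cO\overline{E}_v\cong
  \widehat{\cO}_{W\times\A^1,(w,0)}\otimes_\cO\overline{E}_v.
 \]
 By Lemma \ref{lem:completion}, we obtain
 \[
  (R\psi j_!\tau_{N*}Q)_x\cong(R\psi j'_!\tau'_*Q)_{(w,0)}.
 \]
 Since $\tau'_*Q$ is a local system on $(W^\circ\times\Gm)_\oeta$, the right-hand side is zero
 by Proposition \ref{prop:line}.
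\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
 Fix $m$ and $n$. By continuity, there is $k\ge 1$ such that the kernel of
 $G(\Z_\ell)\to G(\Z/\ell^k\Z)$ acts trivially on $\Lambda/\ell^n\Lambda$. We claim that
 $p_{m*}p_m^*\cL_n$ has level $N=p^m\ell^k$.

 Let $\gamma\in\pi_1(X_\oeta,y)$ act trivially on $\cA_y[N]$. The monodromy of $\cL_n$ is
 obtained from the action on the Tate module $T_\ell\cA_y$, identified with $L\otimes\Z_\ell$
 by a representative of the level structure. Thus $\gamma$ maps to an element of $G(\Z_\ell)$
 which is trivial modulo $\ell^k$, and it acts trivially on $\cL_{n,y}$. A point of the fiber
 $p_m^{-1}(y)$ is determined by an isomorphism $L/p^mL\cong\cA_y[p^m]$ and a similitude factor,
 which is a trivialization of $\mu_{p^m}$. The element $\gamma$ fixes both, as $\mu_{p^m}$ is
 constant over $\overline{E}_v$. So $\gamma$ acts trivially on
 $(p_{m*}p_m^*\cL_n)_y$, the module of maps $p_m^{-1}(y)\to\cL_{n,y}$. This proves the claim.

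 By Proposition \ref{prop:boundary}, the map \eqref{eq:can} is an isomorphism for
 $\cF=p_{m*}p_m^*\cL_n$ and every $n$. Hence $c_m$ is an isomorphism. The remaining assertions
 follow by taking inductive limits.
\end{proof}

\subsection{Torsion coefficients}

The argument also gives the result of Imai and Mieda for coefficients in $\overline{\F}_\ell$
\cite[\S 4.3]{IM}, again with zero kernel and cokernel.

\begin{thm}
 For all $i$ and $m$, the canonical map
 \[
  H^i_c\bigl(\Sh_\ov,R\psi(p_{m*}\overline{\F}_\ell)\bigr)\longrightarrow
  H^i_c(\Sh_{m,\oeta},\overline{\F}_\ell)
 \]
 is an isomorphism, and so is its inductive limit over $m$.
\end{thm}

\begin{proof}
 As in the previous proof, the local system $p_{m*}\F_\ell$ has level $p^m$. Apply
 Proposition \ref{prop:boundary} and extend scalars to $\overline{\F}_\ell$.
\end{proof}

\begin{thebibliography}{Lan17}

\bibitem[FC90]{FC}
G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties},
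Ergeb. Math. Grenzgeb. (3), vol.~22, Springer, 1990.

\bibitem[IM11]{IM}
N.~Imai and Y.~Mieda, \emph{Compactly supported cohomology and nearby cycle cohomology of open
Shimura varieties of PEL type}, arXiv:1109.4697.

\bibitem[IM20]{IM2}
N.~Imai and Y.~Mieda, \emph{Potentially good reduction loci of Shimura varieties},
Tunis. J. Math. \textbf{2} (2020); arXiv:1611.04839.

\bibitem[Lan13]{Lan}
K.-W.~Lan, \emph{Arithmetic compactifications of PEL-type Shimura varieties},
London Math. Soc. Monogr., vol.~36, Princeton University Press, 2013.

\bibitem[Lan16]{Lan16}
K.-W.~Lan, \emph{Compactifications of PEL-type Shimura varieties in ramified characteristics},
Forum Math. Sigma \textbf{4} (2016), e1.

\bibitem[Lan17]{Lan17}
K.-W.~Lan, \emph{Integral models of toroidal compactifications with projective cone
decompositions}, Int. Math. Res. Not. (2017), no.~11.

\bibitem[LS18a]{LS1}
K.-W.~Lan and B.~Stroh, \emph{Nearby cycles of automorphic \'etale sheaves},
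Compos. Math. \textbf{154} (2018), 80--119.

\bibitem[LS18b]{LS2}
K.-W.~Lan and B.~Stroh, \emph{Nearby cycles of automorphic \'etale sheaves, II},
Cohomology of arithmetic groups, Springer Proc. Math. Stat., vol.~245, 2018, pp.~83--106.

\bibitem[MP19]{MP}
K.~Madapusi Pera, \emph{Toroidal compactifications of integral models of Shimura varieties of
Hodge type}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019); arXiv:1211.1731.

\bibitem[Man05]{Man}
E.~Mantovan, \emph{On the cohomology of certain PEL-type Shimura varieties},
Duke Math. J. \textbf{129} (2005), 573--610.

\bibitem[SGA1]{SGA1}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental},
Lecture Notes in Math., vol.~224, Springer, 1971.

\bibitem[SGA7]{SGA7}
P.~Deligne and N.~Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique II},
Lecture Notes in Math., vol.~340, Springer, 1973.

\bibitem[Sta]{Stacks}
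The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[Str10]{St1}
B.~Stroh, \emph{Compactification de vari\'et\'es de Siegel aux places de mauvaise r\'eduction},
Bull. Soc. Math. France \textbf{138} (2010), 259--315.

\bibitem[Str12]{St2}
B.~Stroh, \emph{Sur une conjecture de Kottwitz au bord},
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012); arXiv:1102.0429.

\bibitem[Ver83]{Ver}
J.-L.~Verdier, \emph{Sp\'ecialisation de faisceaux et monodromie mod\'er\'ee},
Ast\'erisque \textbf{101--102} (1983), 332--364.

\end{thebibliography}

\end{document}
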